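# Black Brane Formation at Arbitrary Amplitude in Asymptotically $AdS_4$ Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three dimensional holographic conformal field theory driven out of its vacuum by a spatially uniform source $\phi_0(v)$ for a marginal operator. The source varies smoothly over a finite time, with no restriction on its amplitude, duration or shape. We prove that the dual spacetime settles to a black brane of radius $R=E^{1/3}+J/6+O(\min\{E^{1/3},J\})$, where $E=\frac12\int\ddot\phi_0^2$, $J=\int\dot\phi_0^2$, and the implied constant is absolute. No function of $E$ and $J$ has an error of smaller order. For weak sources this establishes the mass formula and Vaidya metric of Bhattacharyya and Minwalla, with error bounds. At large amplitude it gives $T\approx J/8\pi$. After the source stops, the solution relaxes exponentially on the time scale $1/T$, with constants independent of the source. The same results hold for a shear of the boundary metric in pure gravity.

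## 1. Introduction

The AdS/CFT correspondence turns the thermalization of a strongly coupled field theory into a problem of gravitational collapse. One way to start such a collapse is to vary a boundary coupling for a finite time. Bhattacharyya and Minwalla [1] analyzed this process in an expansion in the amplitude of the source. In $AdS_4$, their main example, they found that a weak uniform source produces a Vaidya spacetime, and then a black brane of mass $\frac12\int\ddot\phi_0^2$. They left large amplitudes as an open problem.

Their expansion has since been extended to confining and charged backgrounds [2, 3], and fast quenches have been treated more generally [4, 5]. Slow driving of a brane that is already hot is described by forced fluid dynamics [6]. Strong driving has been studied numerically for particular profiles [7, 8, 9]. In particular, Wu [8] found thermalization times of order $1/T$ in $AdS_5$, with a coefficient that depends on the source. The closest rigorous results we know are the stability theorems of Holzegel and Smulevici [10] and of Dunn and Warnick [11]. These concern small perturbations of an existing black hole, with no source.

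In this paper we determine the final temperature and the relaxation time in $AdS_4$, with errors that are uniform over all sources.

### 1.1 Summary of results

We write the metric as

$$ds^2=\frac1{z^2}\left(-N^2b\,dv^2-2N\,dv\,dz+d\vec x^{\,2}\right),\tag{1.1}$$

with the boundary at $z=0$. The black brane of radius $R$ has $N=1$, $b=1-R^3z^3$ and temperature $T=3R/4\pi$.

Let $k=\dot\phi_0$ be smooth, not identically zero, and supported in $[0,\tau]$. We choose the origin of time to be the first point of its support. Define

$$E_v=\frac12\int_0^v\dot k^2,\qquad J_v=\int_0^vk^2,\qquad V_v=\int_0^v|k|,\qquad K_v=\max_{[0,v]}|k|.$$

The same letters without a subscript denote the final values. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, which in particular does not depend on the source.

**Theorem.** *The plane symmetric solution that starts from the vacuum exists for all time outside an apparent horizon $z=1/\rho(v)$, and is smooth and unique there. The radius $\rho(v)$ is nondecreasing and has a finite limit $R>0$. Moreover:*

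*(a) The final radius obeys $E^{1/3}+J\lesssim R\lesssim E^{1/3}+J$, and*

$$|R-E^{1/3}|\lesssim J,\qquad |R-J/6|\lesssim E^{1/3},\qquad |R^3-E|\lesssim V^2R^3.\tag{1.2}$$

*(b) Everywhere outside the apparent horizon,*

$$|N-1|+|b-(1-E_vz^3)|\lesssim (J_v/\rho)^{1/2}.\tag{1.3}$$

*(c) Put $\epsilon=\min\{(J/R)^{1/2},V,K/R\}\le2$ and $\gamma=5\pi T/4$. For $t=v-\tau\ge0$ and $z\le1/R$,*

$$|\phi-\phi_0(\tau)|\lesssim\epsilon\,(Rz)^3e^{-\gamma t},\qquad |N-1|+|b-(1-R^3z^3)|\lesssim\epsilon^2(Rz)^6e^{-2\gamma t}.\tag{1.4}$$

*Let $\gamma_1$ be the smallest damping rate of a homogeneous scalar quasinormal mode of the final brane. Then (1.4) also holds for every $\gamma<\min\{\gamma_1,15\pi T/4\}$, with constants that depend only on $\gamma/T$.*

*(d) Given any $E,J>0$, there are sources with these values for which $R$ is arbitrarily close to $E^{1/3}+J/6$. There are others for which it is arbitrarily close to $(E+(J/6)^3)^{1/3}$.*

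The first two bounds in (1.2) combine into

$$T=\frac3{4\pi}\left[E^{1/3}+\frac J6+O\big(\min\{E^{1/3},J\}\big)\right].\tag{1.5}$$

The two values in (d) differ by at least $\frac23\min\{E^{1/3},J/6\}$, so the order of this error cannot be improved. The numerical value $\gamma_1\approx11.16\,T$ of [12] lies below $15\pi T/4\approx11.78\,T$. Part (c) therefore reaches every rate below that of linear ringdown.

### 1.2 Weak and strong sources

Consider first $\phi_0=A\,\chi(v/\tau)$ for a fixed profile $\chi$. At small $A$ the theorem gives $R^3=E(1+O(A^2))$. The metric is Vaidya up to $O(A^{2/3})$, and the field left behind is $O(A)$. These are the orders found perturbatively in [1].

At large $A$ we find instead

$$T=\frac1{8\pi}\int\dot\phi_0^2\,dv\;\big(1+O(A^{-4/3})\big),\qquad\epsilon=O(1/A).$$

The injected energy thus crosses over from $A^2$ to $A^6$. The leading term is the viscous heating law of forced fluid dynamics (compare [6]). Here it holds even though the system starts at zero temperature.

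For a general source the regime is decided by the single ratio $J/E^{1/3}$. A source of amplitude $A$ that oscillates at frequency $\omega$ has $J/E^{1/3}\sim(A^2\omega\tau)^{2/3}$. When this is small, $T\tau\sim(A^2\omega^4\tau^4)^{1/3}$ may still be very large. The weak field mass formula therefore survives well beyond the regime $T\tau\ll1$ of [1].

In field theory terms, (1.4) says that the driven operator obeys $|\langle O\rangle|\lesssim\epsilon\,T^3e^{-\gamma t}$. No uniform quench of the vacuum by this source can delay relaxation by more than a fixed multiple of $1/T$. This upper bound complements the Planckian lower bounds on equilibration times discussed in [13].

## 2. Translationally invariant collapse in $AdS_4$

In this section we bound the solution in terms of the instantaneous horizon radius. There are three main steps.

- A renormalized mass is monotone along outgoing light rays, even while the source is on.
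- This keeps the scalar field and the redshift uniformly bounded outside the horizon.
- These bounds are strong enough to make an energy estimate for the scattered field coercive at every amplitude.

Integration along light rays and monotonicity of the Hawking mass go back to Christodoulou [14]. Renormalized masses in $AdS$ were used in [11, 15], and our weighted estimates exploit the redshift effect in the spirit of [16]. To our knowledge the identity (2.4) and its consequences for sourced collapse are new. We assume for now that a smooth solution is given. Appendix A uses Lemmas 1 and 2 to construct it.

### 2.1 The set up

The action is $\int\sqrt{-g}\,(\mathcal R+6-\frac12(\partial\phi)^2)$. We take $\phi,N,b$ to be functions of $(v,z)$, smooth up to $z=0$, where $\phi=\phi_0(v)$ and $N=b=1$. For $v\le0$ the solution is pure $AdS$ with constant $\phi$. Put

$$b=1-\xi,\qquad \xi=mz^3,\qquad a=Nb,\qquad D=\partial_v-\tfrac a2\partial_z,\qquad p=\phi_z,\qquad w=D\phi .$$

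Here $m$ is the Hawking mass and $D$ differentiates along outgoing light rays. Dots denote $\partial_v$. The equations of motion are

$$N_z=-\tfrac14zp^2N,\qquad m_z=-\frac{bp^2}{4z^2},\qquad Dm=\frac{w^2}{2Nz^2},\qquad zw_z=w-\tfrac12ap.\tag{2.1a–d}$$

The last is the wave equation. The transverse Einstein equation follows from these by the Bianchi identity.

### 2.2 Structure of the equations of motion

We introduce

$$s=\frac{p_z}z,\qquad \mu=m-\frac{p^2}{4z},\qquad \eta=\frac{(ap)_z}{2z},\qquad M(v)=\mu(v,0).\tag{2.2}$$

Equations (2.1a,b) give

$$a_z=-\frac{3N\xi}z,\qquad (Nzm)_z=N\mu,\qquad \mu_z=\tfrac14zmp^2-\tfrac12ps.\tag{2.3}$$

The variables (2.2) are smooth at the boundary. Indeed $za_z=3(a-N)$ and $N_z(v,0)=0$ imply $a_z(v,0)=0$. Equation (2.1d) and its $z$ derivative then give $p(v,0)=k$ and $p_z(v,0)=0$. Finally $Nzm=-a_z/3z$ is smooth, and hence so is $\mu$.

Commuting $D$ with $\partial_z$ gives

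$$Dp=w_z+\tfrac12a_zp=\frac1z\left[w-\tfrac12N(1+2\xi)p\right].$$

It follows that

$$D\frac{p^2}{4z}=\frac{pw}{2z^2}-\frac{N(1+5\xi)p^2}{8z^2}.$$

Subtracting this from (2.1c) completes a square:

$$\boxed{\,D\mu=\frac{(w-\frac12Np)^2}{2Nz^2}+\frac58\,Nzm\,p^2.\,}\tag{2.4}$$

Next, $\dot p=w_z+z\eta$, and differentiating (2.1d) gives $w_{zz}=-\eta$. Hence $\dot s=\eta_z$. Since $\eta=\frac12as-\frac32Nzm\,p$, (2.3) turns this into

$$Ds=-\frac{3N\xi}z\,s-\frac32N\mu\,p.\tag{2.5}$$

At $z=0$ we have $zm=k^2/4$ and $(w-\frac12Np)/z\to\dot k$. There (2.4) becomes the energy conservation equation

$$\dot M=\tfrac12\dot k^2-\tfrac12k\,\eta(v,0),\qquad \eta(v,0)=\tfrac12s(v,0)-\tfrac38k^3.\tag{2.6}$$

As a check, at lowest order (2.5) gives $s=-\frac32\int_0^vkE_{v'}\,dv'$. This reproduces the third order scalar field of [1]. Once the source has stopped, $\langle O\rangle$ is proportional to $s(v,0)$.

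### 2.3 The apparent horizon

Both $m$ and $\mu$ vanish at $v=0$. Integrating (2.1c) and then (2.4) along outgoing rays gives $0\le\mu\le m$. Consequently

$$(zm)_z=\mu+\frac{\xi p^2}{4z}\ge0.$$

So $\xi=z^2(zm)$ is at least $k^2z^2/4$, and is strictly increasing in $z$ wherever it is positive. Each ingoing ray contains at most one zero of $b$. If $k(v)\ne0$, a zero is reached by $z=2/|k(v)|$.

Equation (2.1c) also gives $Db\le\frac{3N\xi}{2z}\,b$. An outgoing ray that reaches $b\le0$ therefore never returns to $b>0$, and the zero persists. We denote it by $z=1/\rho(v)$.

The region $0\le z\le1/\rho(v)$ contains the causal past of each of its points, and hence everything visible from the boundary. All our estimates refer to this region, and all $z$ integrals without limits run across it. We have $\rho(0^+)=0$, because on any bounded range of $z$ the solution tends to the vacuum as $v\to0$.

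On the horizon $m=\rho^3$, $m_z=0$ and $D=\partial_v$. Thus (2.1c) gives

$$6\dot\rho=\left.\frac{w^2}N\right|_{z=1/\rho}\ge0.\tag{2.7}$$

**Lemma 1.** *We have $zm\le\rho^2$, $\;|p|\le2\rho$, $\;\frac35\le N\le1$, and $J_v\le12\rho$.*

*Proof.* The function $zm$ increases to $\rho^2$ at the horizon, and $\mu\ge0$ means $p^2\le4zm$. Then (2.1a) gives $N\ge e^{-1/2}>\frac35$.

For the last claim, (2.1b,c) give $\frac12bp^2=-2z^2m_z$ and $\dot m=(w^2-\frac14a^2p^2)/2Nz^2$. Using these with (2.1a,d), we find

$$\partial_z\frac{w^2+\frac14a^2p^2}N-\partial_v\frac{bp^2}2=\frac{2zw_z^2}N+\frac{zp^2w^2}{2N}\ge0.$$

Integration in $z$ gives $6\dot\rho-\frac12k^2\ge\frac d{dv}\int\frac12bp^2dz$. The last integral is nonnegative and at most $2\rho$, so it vanishes as $v\to0$. Now integrate in $v$. ∎

In particular $K_v\le2\rho$.

### 2.4 Pointwise bounds

**Lemma 2.** *We have $\mu\le25\rho^3$ and $|s|\lesssim\rho^3$.*

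*Proof.* Let $g(z)>0$ satisfy $0\le zg'\le6g$. Since $b+\xi=1$, (2.5) implies

$$D(g|s|)\le\tfrac N2\left(-g'|s|+3g\mu|p|\right).\tag{2.8}$$

Fix a time $v_1$ and put $\Lambda=\rho(v_1)$. At earlier times $zm\le\min\{\Lambda^2,z^{-2}\}$, so

$$\mu|p|\le\frac{2(zm)^{3/2}}z\le2\Lambda^{5/2}z^{-3/2}.$$

With $g=z^{1/2}$, (2.8) shows that $z^{1/2}|s|$ cannot rise above $12\Lambda^{5/2}$. At time $v_1$, (2.3) then gives $\mu_z\ge-12\Lambda^{7/2}z^{-1/2}$. Since $\mu\le\Lambda^3$ on the horizon, $\mu\le25\Lambda^3$. As $v_1$ is arbitrary, this proves the first claim.

Now take $g=1+\Lambda z$. For $v\le v_1$ we have $g\le2\Lambda/\rho$, so $g^2\mu\le100\Lambda^3$. Thus $\sigma=g|s|$ obeys

$$D\sigma\le\frac N{2g}\left(-\Lambda\sigma+300\Lambda^3|p|\right).\tag{2.9}$$

Since $|p|\le2\Lambda$, this gives $\sigma\le600\Lambda^3$. ∎

### 2.5 The scattered field

We now show that $s$ is controlled by the source, with no dependence on $\dot k$. Define

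$$q=p-k=\int_0^zz's\,dz',\qquad H=\int zs^2dz,\qquad G=\int s^2dz,$$

and let $\epsilon_v=\min\{(J_v/\rho)^{1/2},V_v,K_v/\rho\}$. Note that $G\ge\rho H$, that $q^2\le z^2H/2$, and that $\rho\,\epsilon_v$ is nondecreasing.

**Lemma 3.** *We have*

$$H\lesssim\rho^4\epsilon_v^2,\qquad |q|\lesssim\rho\,\epsilon_v,\qquad |s|\lesssim\rho^3\epsilon_v,\qquad\int_0^v\frac G{\rho^3}\,dv'\lesssim J_v.$$

*Proof.* From (2.3) and (2.5),

$$\partial_v(zs^2)=\tfrac12(zas^2)_z-\tfrac12N(1+8\xi)s^2-3N\mu\,zps.$$

The total derivative integrates to zero, and $1/\rho$ is nonincreasing. Hence

$$\dot H\le-\frac12\int N(1+8\xi)s^2dz-3\int N\mu\,z(k+q)s\,dz.\tag{2.10}$$

To control the term containing $q$, put $Q=q/z^2$ and $\chi=z^3\mu$, so that $0\le\chi\le\xi\le1$. Because $N_z\le0$,

$$(Nq^2/z^3)_z\le N(2Qs-3Q^2).$$

This gives the Hardy inequality $\int N(2Qs-3Q^2)dz\ge0$. Adding a quarter of it and maximizing over $Q$, we get

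$$-3\int N\mu\,zqs\,dz\le\int N\left[(\tfrac12-3\chi)Qs-\tfrac34Q^2\right]dz\le\int\tfrac N3(\tfrac12-3\chi)^2s^2dz\le\int N(\tfrac1{12}+2\xi)s^2dz.$$

In (2.10) this leaves a dissipation of at least $\frac5{12}\int Ns^2dz\ge G/4$. Lemma 2 gives $\int z\mu|s|\,dz\lesssim\rho^2H^{1/2}$. Therefore

$$\dot H+\tfrac14G\le C\rho^2|k|H^{1/2},\qquad\text{and so}\qquad\dot H+\tfrac18G\le C\rho^3k^2.\tag{2.11}$$

By Lemma 2, $H/\rho^3\to0$ as $v\to0$. We draw three conclusions.

- The first inequality in (2.11) gives $H^{1/2}\lesssim\rho^2V_v$.
- The second, divided by the nondecreasing function $\rho^3$, gives $H/\rho^3+\int_0^vG/\rho^3\lesssim J_v$.
- The second also gives $\dot H\le\rho(-H/8+C\rho^2K_v^2)$, and hence $H\lesssim\rho^2K_v^2$.

These prove the bounds on $H$, $q$ and $G$.

Finally, integrate (2.9) along a ray ending at time $v_1$, with $|p|\le|q|+|k|$ and $\alpha=N/g\le1$:

$$\sigma\lesssim\Lambda^3\epsilon_{v_1}+\Lambda^3\int_0^{v_1}|k|\,\alpha\,\exp\Big(-\frac\Lambda2\int_v^{v_1}\alpha\Big)\,dv.$$

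The integral is at most $V_{v_1}$ and at most $2K_{v_1}/\Lambda$. By Cauchy–Schwarz it is also at most $(J_{v_1}/\Lambda)^{1/2}$. This proves the bound on $s$. ∎

We will use the following special case, which comes from Lemma 3 and (2.3):

$$|p|\lesssim K_v,\qquad|s|\lesssim\rho^2K_v,\qquad|\mu-M|+|\rho^3-M|\lesssim\rho K_v^2.\tag{2.12}$$

## 3. The mass of the black brane

For $v\ge\tau$, (2.6) shows that $M$ is constant. We write $M=R^3$ at these times. Since $k=0$, this is also the boundary value of $m$. Now $m_z\le0$ and Lemma 2 give

$$R/3\le\rho\le R\qquad(v\ge\tau).\tag{3.1}$$

Section 4 shows that $\rho\to R$, using only section 2 and (3.1).

### 3.1 The weak field law

We need the boundary value of $s$ in $L^2$. Equation (2.5) gives

$$\partial_v(s^2)=\tfrac12(as^2)_z-\frac{9N\xi}{2z}s^2-3N\mu ps.$$

Integrate in $z$, and use $\mu\lesssim\rho^3$ and $|q|\le\rho^{-3/2}G^{1/2}$. The result is

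$$\dot G+\tfrac12s(v,0)^2\lesssim\rho^4k^2+\rho G.$$

Lemma 2 gives $G\to0$ as $v\to0$. Lemma 3 then gives $\int_0^vs(v',0)^2dv'\lesssim\rho^4J_v$. From (2.6), $k^2\le4\rho^2$ and Cauchy–Schwarz,

$$|M-E_v|=\left|\int_0^v\Big(\tfrac3{16}k^4-\tfrac14k\,s(v',0)\Big)dv'\right|\lesssim\rho^2J_v.\tag{3.2}$$

At late times this says $|R^3-E|\lesssim R^2J$. Factoring the difference of cubes gives $|R-E^{1/3}|\lesssim J$.

Combining (3.2) with Lemmas 1 and 2, we also have

$$E_v\lesssim\rho^3,\qquad K_v^2\le2(2E_vJ_v)^{1/2}\lesssim\rho^{3/2}J_v^{1/2}.\tag{3.3}$$

Together with $J\le12R$, these bounds show that $R$ is comparable to $E^{1/3}+J$.

For the third bound in (1.2), integrate by parts:

$$\int k^4=-3\int(\phi_0-\phi_0(0))\,k^2\dot k .$$

By Cauchy–Schwarz this gives $\int k^4\le18V^2E$. Lemma 3 gives $\int|k\,s(v,0)|\,dv\lesssim V^2R^3$. Inserting both in (3.2) proves the claim.

To prove (b), write

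$$b-(1-E_vz^3)=-z^3(\mu-E_v)-\tfrac14z^2p^2.$$

By (2.1a), (2.12) and (3.2), the left side of (1.3) is at most a constant times $K_v^2/\rho^2+J_v/\rho$. By (3.3) and Lemma 1 this is $\lesssim(J_v/\rho)^{1/2}$.

The Vaidya error is small throughout a weak pulse. Indeed $J_v\le v^2E_v$, so (3.3) gives $J_v/\rho\lesssim(\tau J)^{2/3}$ at all times.

### 3.2 The viscous law

The function $ap$ equals $k$ at the boundary and vanishes on the horizon. Hence $k=-2\int z\eta\,dz$. Using $\dot s=\eta_z$ and integrating by parts,

$$\int(1-\rho^2z^2)\,\dot s\,dz=-\eta(v,0)-\rho^2k.$$

With $\Sigma=\int(1-\rho^2z^2)s\,dz$, equation (2.6) therefore takes the exact form

$$\frac d{dv}\Big(M-\tfrac12k\Sigma\Big)=\tfrac12\dot k^2+\tfrac12\rho^2k^2-\tfrac12\dot k\Sigma+k\rho\dot\rho\int z^2s\,dz.$$

The first term on the right is vacuum linear response, and the second is viscous heating. Define $\Delta=\rho^3-\frac12\int_0^v\rho^2k^2$. Integration gives

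$$\Delta=E_v-\frac12\int_0^v\dot k\Sigma\,dv'+\left[\rho^3-M+\tfrac12k\Sigma+\int_0^vk\rho\dot\rho\int z^2s\,dz\,dv'\right].\tag{3.4}$$

By (2.12), the bracket is $O(\rho K_v^2)$. Since $\Sigma^2\le G/\rho$, Lemmas 1 and 3 give

$$\int_0^v\Sigma^2dv'\lesssim\rho^2J_v\lesssim\rho^3.$$

Also $K_v^2\lesssim(E_v\rho)^{1/2}$ and $E_v\lesssim\rho^3$, by (3.3) and Lemma 1. Altogether,

$$|\Delta|\lesssim\min\{\rho^3,\;E_v^{1/2}\rho^{3/2}\}.$$

The definition of $\Delta$ gives

$$\tfrac12k^2=3\dot\rho-\dot\Delta/\rho^2.\tag{3.5}$$

Integrating by parts, we obtain

$$3\rho-\tfrac12J_v=\frac\Delta{\rho^2}+2\int_0^v\frac{\Delta\,\dot\rho}{\rho^3}\,dv'.$$

The first term on the right is $\lesssim\min\{\rho,E_v^{1/2}\rho^{-1/2}\}\le E_v^{1/3}$. The second is bounded by a constant times

$$\int_0^\infty\min\{1,E_v^{1/2}r^{-3/2}\}\,dr=3E_v^{1/3}.$$

Hence, at all times,

$$|\rho-J_v/6|\lesssim E_v^{1/3}.\tag{3.6}$$

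Letting $v\to\infty$ completes the proof of (a).

### 3.3 Optimality of the error

Let $f$ be a smooth bump function and let $n\to\infty$. Consider a fast pulse $k=c_1n^{-1/2}f(nv)$ and a slow pulse $k=c_2n^{-1/2}f(v/n)$, applied one after the other. The fast pulse contributes $O(n^{-2})$ to $J$, and the slow pulse contributes $O(n^{-2})$ to $E$. We can therefore choose bounded $c_1,c_2$ so that the totals are exactly the prescribed $E$ and $J$. Then $K\to0$ and $\rho$ stays bounded, so $M=\rho^3+o(1)$ by (2.12).

Suppose the slow pulse comes first. By (3.6) it leaves $\rho=J/6+o(1)$. During the fast pulse $\eta(v,0)$ is bounded and $\int|k|\to0$. By (2.6), $M$ then increases by $E+o(1)$. Thus $R^3\to E+(J/6)^3$.

Suppose the fast pulse comes first. By (3.2) it leaves $\rho=E^{1/3}+o(1)$. From then on, every term of (3.4) changes by $o(1)$, uniformly in time. Since $\rho$ is now bounded below, integrating (3.5) by parts shows that $\rho$ increases by $J/6+o(1)$. Thus $R\to E^{1/3}+J/6$. This proves (d).

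## 4. The solution at late times

In this section $t=v-\tau\ge0$, so $p=q$. We use scale invariance to set $R=1$. By (3.1) and Lemma 3, $z\le3$, $|s|\lesssim\epsilon$ and $H\lesssim\epsilon^2$.

### 4.1 A uniform decay rate

Equation (2.11) gives $\dot H\le-\rho H/4\le-H/12$. So $h=H^{1/2}$ obeys $h\lesssim\epsilon e^{-t/24}$. Also

$$1-\rho^3=\int\frac{bq^2}{4z^2}dz\lesssim H,$$

which shows that $\rho\to1$.

We now improve the rate. Since $|q|\le zh$ and $s$ is bounded, (2.1a) and (2.3) give

$$1-N\lesssim zh,\qquad|N\mu-1|\lesssim h,\qquad N\xi\ge z^3N\mu\ge z^3(1-Ch).$$

Inserting these in (2.10), we find

$$\dot H\le-\frac12\int(1+8z^3)s^2dz-3\int qq_z\,dz+ChH.$$

The middle term is nonpositive. The arithmetic–geometric mean inequality gives $1+8z^3\ge3\cdot2^{1/3}z\ge\frac{15}4z$. Hence $\dot H\le(-\frac{15}8+Ch)H$. Since $\int h\,dt\lesssim1$,

$$H\lesssim\epsilon^2e^{-15t/8}.$$

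After a time bounded by an absolute constant, $\rho\ge\frac23$. We may then take $g=e^{4z}$ in (2.8), which gives

$$D(g|s|)\le-\tfrac65\,g|s|+C|q|.$$

Since $\frac65>\frac{15}{16}$, we conclude that for all $t\ge0$

$$|s|\lesssim\epsilon\,e^{-15t/16}.\tag{4.1}$$

Integrating $(\phi_z)_z=zs$ and (2.1a,b) from the boundary yields (1.4), with $\gamma=15R/16=5\pi T/4$.

### 4.2 The quasinormal rate

Differentiating (2.5) and using Lemmas 1 and 2 gives, at all times,

$$Ds_z=-\frac{9N\xi}{2z}s_z+O(\rho^2|s|+\rho^4|p|).$$

The damping is stronger than in (2.5), so the same weights apply. The weight $1+\Lambda z$ gives $|s_z|\lesssim\rho^4$. The weight $e^{4z}$, together with (4.1), then gives $|s_z|\lesssim e^{-15t/16}$.

On $0\le z\le1$ we write (2.5) as $\dot s=Ls+F$, where

$$Ls=\tfrac12(1-z^3)s_z-3z^2s-\tfrac32\int_0^zz's\,dz'.$$

The coefficients $a$, $N\xi/z$ and $N\mu$ differ from their black brane values by $O(\sup s^2)$. Therefore $|F|\lesssim\epsilon^2e^{-45t/16}$.

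The first two terms of $L$ generate a transport semigroup on $C[0,1]$. In the norm $\sup e^{6z}|s|$ it decays at least as fast as $e^{-3t}$, because $3(1-z^3)+3z^2\ge3$. The third term is a compact operator.

We use two standard facts [17, Corollary IV.2.11 and Proposition IV.2.12]. A compact perturbation does not change the essential growth bound of a strongly continuous semigroup. The growth bound is the larger of the essential growth bound and the spectral bound, and any spectrum to the right of the essential growth bound consists of isolated eigenvalues.

It remains to identify the eigenvalues $\lambda$ of $L$ with $\operatorname{Re}\lambda>-3$. At $z=1$ the eigenvalue equation has a regular solution and one that behaves as $(1-z)^{-2(\lambda+3)/3}$. The second is unbounded, so every eigenfunction is regular at the horizon. The corresponding field $\phi=e^{\lambda v}\int_0^zq\,dz'$ solves the linear wave equation, as in Appendix A, and vanishes at the boundary. It is therefore a quasinormal mode.

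It follows that $\|e^{tL}\|\le C_\gamma e^{-\gamma t}$ for every $\gamma<\min\{\gamma_1,3\}$. Duhamel's formula now gives

$$|s|\le C_\gamma\,\epsilon\,e^{-\gamma t}\qquad\text{for }z\le1,\quad\gamma<\min\{\gamma_1,\tfrac{45}{16}\}.$$

Since $45R/16=15\pi T/4$, this completes the proof of (c).

## 5. Discussion

We have shown that the weak field collapse of [1] and viscous heating are the two limits of one formula, valid for every source. The rapid thermalization found in [1] also occurs in both limits. By (a) and (3.3),

$$\epsilon\lesssim\min\left\{(J/E^{1/3})^{1/2},\;(E^{1/3}/J)^{3/4}\right\}.$$

A departure from equilibrium of order one can remain after the quench only if $J$ and $E^{1/3}$ are comparable. Even then it decays within a fixed number of thermal times.

Our results are limited to plane symmetry and four bulk dimensions, and we have not computed the absolute constants. We expect an analogue of (1.5) in $AdS_{d+1}$, with $E^{1/3}$ replaced by the $d$-th root of the linear response mass. Our proof does not establish this, since the regular system (2.4)–(2.6) is special to $d=3$. It also does not cover global $AdS$, where the curvature of the sphere adds a negative term to (2.4). Finally, it would be interesting to know whether the two values in (d) are the exact extremes of $R$ at fixed $E$ and $J$.

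## Appendix A. Global existence

**The reduced system.** Take $s$ and $M$ as the unknowns. At fixed $v$, they determine $p$, $N$ and $\mu$ by integration from $z=0$:

$$p_z=zs,\qquad N_z=-\tfrac14zp^2N,\qquad(N\mu)_z=N\big(\tfrac1{16}p^4-\tfrac12ps\big),$$

with boundary values $k$, $1$ and $M$. They also determine $zm=z\mu+p^2/4$, and hence $a$. No negative powers of $z$ occur in (2.5) or (2.6). These equations are thus a transport equation for $s$ coupled to an ordinary differential equation for $M$. At $z=0$ we have $a=1$, so characteristics leave the domain and no boundary condition is needed.

Given smooth data on $[0,Z]$, extend them to $[0,Z+1]$ and cut off $a$ near $Z+1$. Picard iteration along characteristics is bounded in $C^1$ and contracts in $C^0$, for a time controlled by $Z$, the source and the $C^1$ norm of the data. Between the boundary and the outgoing ray from $z=Z$, the solution is unique and independent of the extension. Each $\partial_z^js$ obeys a linear transport equation whose coefficients involve only lower derivatives. The solution is therefore smooth, and its derivatives stay bounded on finite time intervals as long as $s$ and $M$ do.

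**Recovering the field equations.** Equations (2.1a,b) hold by construction, and (2.5) is equivalent to $\dot s=\eta_z$. Put $\phi=\phi_0+\int_0^zp$. Then

$$w_z=\dot p-z\eta=\dot k-\int_0^z\eta\,dz'.$$

So $zw_z-w+\frac12ap$ has zero $z$ derivative. It vanishes at $z=0$, which proves (2.1d).

Applying $D$ to (2.1b) now gives

$$(Dm)_z=\tfrac14zp^2\,Dm-\frac{bpw}{2z^3}.$$

By (2.1a,d), the function $w^2/2Nz^2$ obeys the same equation. Their difference $\mathcal C$ therefore satisfies $(N\mathcal C)_z=0$. But $\mathcal C$ is also the difference of the two sides of (2.4), which vanishes at $z=0$ by (2.6). This proves (2.1c).

**Continuation.** Choose $v'>0$ with $k(v')\ne0$, and take $Z>v'/2+2/|k(v')|$. Start from the vacuum on $[0,Z]$. Let the inner edge $z=\Gamma(v)$ follow the outgoing ray from $(0,Z)$ until $b$ vanishes on it, and follow $b=0$ afterwards. Since $a\le1$, the ray stays above $2/|k(v')|$ until time $v'$. By section 2.3 the switch therefore occurs no later than $v'$.

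The function $\Gamma$ is nonincreasing, $b\ge0$ for $z\le\Gamma$, and outgoing rays traced backward stay in this region. These are the only properties used in the pointwise bounds of Lemmas 1 and 2. Those bounds therefore hold with $\rho=1/\Gamma$, and it suffices to bound $\rho$ on finite time intervals.

Before the switch, $\rho\le|k(v')|/2$. After it, $\rho^3=m(\Gamma)\le m(\theta/\rho)$ for $0<\theta<1$. At $z=\theta/\rho$, Lemma 2 and (2.3) give $|p-k|\lesssim\theta^2\rho$ and $|\mu-M|\lesssim\theta\rho^3$. Hence

$$\rho^3\le M+C\theta\rho^3+\frac{\rho k^2}{2\theta}.$$

Fixing a small $\theta$ gives $\rho^3\lesssim M+|k|^3$. Meanwhile (2.6) gives $\dot M\le\frac12\dot k^2+C|k|\rho^3$. Gronwall's inequality now bounds $M$ and $\rho$, and therefore $s$.

The local construction can thus be restarted on $[0,\Gamma(v)]$ with a uniform time step. An outgoing ray launched from $b=0$ stays in $b\le0$, so each step covers the required region. The solution exists for all $v$.

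Solutions with different $Z$ agree on their overlap. Since $v'$ can be arbitrarily small, letting $Z\to\infty$ gives the unique solution on the whole region $z\le1/\rho(v)$.

## Appendix B. Translationally invariant graviton collapse

Consider pure gravity, and replace $d\vec x^{\,2}$ in (1.1) by $e^\phi dx_1^2+e^{-\phi}dx_2^2$. The Ricci tensor in the $(v,z)$ directions changes by $-\frac12\partial\phi\,\partial\phi$. The sum $\mathcal R^1{}_1+\mathcal R^2{}_2$ is unchanged, and $\mathcal R^1{}_1-\mathcal R^2{}_2=-\nabla^2\phi$. The vacuum equations are therefore exactly (2.1). This reduction is well known; see for example [11].

The theorem consequently applies to an arbitrary shear $\phi_0(v)$ of the boundary metric, with (1.4) bounding the pressure anisotropy. It includes the graviton source of [1], whose boundary metric is $-dv^2+dx^2+dy^2+2h_0\,dx\,dy$, for any $|h_0|<1$. A rotation and a Weyl transformation bring that metric to our form, with $\phi_0=\operatorname{artanh}h_0$ and time coordinate $\int(1-h_0^2)^{-1/4}dv$. In this form the results apply to every three dimensional conformal field theory with a two derivative gravity dual.
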